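\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A single large power of an ideal]{Cohen-Macaulayness of a single large power of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
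Let $I$ be a radical ideal, or more generally a generically complete intersection ideal, of height $c$ in a regular local ring. We prove that $I$ is a complete intersection as soon as $I^m$ is Cohen-Macaulay for one $m \ge (c+2)!$. In an arbitrary Cohen-Macaulay local ring the same holds with a bound which depends only on the ring. Thus the theorem of Cowsik and Nori is uniform in the ideal, as Terai and Trung had shown for Stanley-Reisner ideals. As a consequence, the equality of all ordinary and symbolic powers of a one-dimensional prime in a $d$-dimensional regular local ring can be tested at the single exponent $(d+1)!$.
\end{abstract}

\maketitle

\section{Introduction}

This article is about what the Cohen-Macaulayness of one power of an ideal says about the ideal itself. Let $I$ be a proper ideal of height $c \ge 1$ in a Cohen-Macaulay local ring $R$. We call $I$ {\it Cohen-Macaulay} if $R/I$ is so, and a {\it complete intersection} if it is generated by a regular sequence. We say that $I$ is {\it generically a complete intersection} if $I_\pp$ is a complete intersection for every minimal prime $\pp$ of $I$. Every radical ideal of a regular ring has this property.
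\smallskip

By the theorem of Cowsik and Nori \cite{CN} (see also \cite{AV}), a generically complete intersection ideal with infinitely many Cohen-Macaulay powers is a complete intersection. This is an asymptotic statement, and the exponent from which on the powers stop being Cohen-Macaulay could a priori depend on the ideal. For squarefree monomial ideals it does not. Terai and Trung \cite{TT} proved that such an ideal is a complete intersection if $I^m$ is Cohen-Macaulay for one $m \ge 3$ (see \cite{HM} for a recent extension to the modules $I^r/I^q$). Their proof rests on the combinatorics of simplicial complexes, and it leaves open the following
\medskip

\noindent{\bf Question 1}. Is there a number $N$, independent of $I$, such that a generically complete intersection ideal $I$ of $R$ is a complete intersection whenever $I^m$ is Cohen-Macaulay for one $m \ge N$?
\medskip

For a prime $P$ with $\dim R/P = 1$, the power $P^m$ is Cohen-Macaulay exactly when it equals the symbolic power $P^{(m)}$. In this case Huneke proposed a definite range of exponents, see \cite[Question 1.1]{HKV}.
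\medskip

\noindent{\bf Question 2}. Let $P$ be a prime of height $d-1$ in a regular local ring of dimension $d$. If $P^m = P^{(m)}$ for all $m \le d-1$, is $P^m = P^{(m)}$ for all $m$?
\medskip

The answer to Question 2 is positive if $d = 3$, or if $d = 4$ and $R/P$ is Gorenstein \cite{Hu1}. It is also positive for licci ideals \cite{HU2}, and for certain monomial curves and primes of small multiplicity \cite{HKV}. The general problem of finding a uniform bound for the exponents to be tested is discussed in \cite{HR}. To our knowledge, no bound independent of $P$ was known, even for $d = 4$.
\smallskip

We answer Question 1 in full generality. There is no assumption on the characteristic, and the ring need not contain a field.

\begin{Theorem}\label{RegMain}
Let $I$ be a generically complete intersection ideal of height $c \ge 1$ in a regular local ring $R$. Then the following conditions are equivalent:\par
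{\rm (i)} $I^m$ is Cohen-Macaulay for every $m \ge 1$.\par
{\rm (ii)} $I^m$ is Cohen-Macaulay for some $m \ge (c+2)!$.\par
{\rm (iii)} $I$ is a complete intersection.\par
\noindent If $R/I$ is Gorenstein, then $(c+2)!$ can be replaced by $c^3$.
\end{Theorem}

\begin{Theorem}\label{CMMain}
For every Cohen-Macaulay local ring $R$ there is a number $N(R)$ such that the following conditions are equivalent for all generically complete intersection ideals $I$ of positive height:\par
{\rm (i)} $I^m$ is Cohen-Macaulay for every $m \ge 1$.\par
{\rm (ii)} $I^m$ is Cohen-Macaulay for some $m \ge N(R)$.\par
{\rm (iii)} $I$ is a complete intersection.
\end{Theorem}

The new implication in both theorems is (ii)$\Rightarrow$(iii). The bound of Theorem \ref{RegMain} involves neither the dimension of $R$, nor the multiplicity of $R/I$, nor the number of generators of $I$. It cannot be replaced by the bound 3 of Terai and Trung, because the ideal of the spinor variety has a Cohen-Macaulay cube (Example \ref{spinor}). In Theorem \ref{CMMain} the bound has to depend on $R$, even in dimension two (Example \ref{Veronese}).
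\smallskip

Theorem \ref{RegMain} shows that Question 2 has a positive answer if $d-1$ is replaced by $(d+1)!$, and that it then suffices to test one exponent. We do not know whether $d-1$ itself is enough.
\smallskip

Both theorems come from an inequality for Hilbert-Samuel functions. In a Cohen-Macaulay local ring, an $\mm$-primary ideal $J$ which is not a parameter ideal has multiplicity $e(J) \ge \ell(R/J)+1$. We show that the Hilbert-Samuel function sees this gap after a number of steps which does not depend on $J$.

\begin{Theorem}\label{LengthMain}
Let $(R,\mm)$ be a Cohen-Macaulay local ring of dimension $c \ge 1$. There is a number $N$ such that
\begin{equation}\label{main}
\ell(R/J^m) > \binom{m+c-1}{c}\Big(\ell(R/J) + 1 - \frac Nm\Big)
\end{equation}
for all $m \ge N$ and all $\mm$-primary ideals $J$ which are not parameter ideals. If $R$ is regular, one can take $N = (c+2)!$.
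\end{Theorem}

The idea of the proof is as follows. Suppose that $R$ is regular. Lech's inequality \cite{Le}, applied to $J^m$, gives \eqref{main} as long as the ratio $e(J)/\ell(R/J)$ stays away from 1. However, this ratio can be arbitrarily close to 1. In that case $J$ is linked, by a minimal reduction $Q$, to an ideal $Q:J$ of much smaller colength. We keep $Q:J$ fixed, perturb $Q$ by general elements of $\mm(Q:J)$, and link back. The result is a deformation of $J$ of smaller colength, which is still not a parameter ideal, and it suffices to prove \eqref{main} for the new ideal. When this process stops, a second application of Lech's inequality shows that the ratio is bounded away from 1. For singular rings we link by means of the canonical module, and we use the uniform theorems of Huneke \cite{Hu2}.
\smallskip

Several of these ingredients have a history. Linkage theory goes back to Peskine and Szpiro \cite{PS}, and linking by the smallest available complete intersection is a classical device (see \cite{HMNU}). That a generic double link is a deformation is due to Huneke and Ulrich \cite{HU1}, and generic links were applied to powers of ideals in \cite{HU2,MX}. Testing the Cohen-Macaulayness of a power by the length of an Artinian reduction is the method of \cite{HKV,MX}. What we add is a descent which applies to every ideal, licci or not, together with a uniform estimate at its end.
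\smallskip

Section 2 constructs the deformation, and Section 3 contains the proof of Theorem \ref{LengthMain}. In Section 4 we deduce Theorems \ref{RegMain} and \ref{CMMain} and give examples. Section 5 has applications to symbolic powers and to the generalized Cohen-Macaulayness of powers. Our general references are \cite{BH} and \cite{HS}.

\section{Links and deformations}

In this section and the next, $(R,\mm)$ is a Cohen-Macaulay local ring of dimension $c \ge 1$. We write $\ell$ for length, $\mu$ for the minimal number of generators, $e$ for multiplicity and $r$ for the Cohen-Macaulay type. A {\it parameter ideal} is an ideal generated by a full system of parameters.
\smallskip

Let $R(t) = R[t]_{\mm R[t]}$. Extension to $R(t)$ or to the completion preserves all of the above invariants, as well as regularity. Therefore we may and do assume that $R$ has an infinite residue field and a canonical module $\omega$. These properties are inherited by the rings
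$$R_0 = R, \qquad R_{j+1} = R_j(t_{j+1}) \quad (j \ge 0).$$

For an $\mm$-primary ideal $J$ and $m \ge 1$ we set
$$b_m = \binom{m+c-1}{c}, \qquad \delta_m(J) = \ell(R/J^m) - b_m\,\ell(R/J).$$
If $Q$ is a parameter ideal, its associated graded ring is a polynomial ring over $R/Q$, so that $\delta_m(Q) = 0$. For $Q \subseteq J$ this gives
\begin{equation}\label{defect}
\delta_m(J) = b_m\,\ell(J/Q) - \ell(J^m/Q^m).
\end{equation}

We begin with two standard facts on linkage.

\begin{Lemma}\label{duality}
Let $Q$ be a parameter ideal. The assignments
$$J \mapsto L = Q\omega:_\omega J, \qquad L \mapsto J = Q\omega:_R L$$
are inverse bijections between the ideals $J \supseteq Q$ and the submodules $L$ of $\omega$ containing $Q\omega$. Moreover,
$$\ell(\omega/L) = \ell(J/Q), \qquad \Ann(\omega/L) = Q:J,$$
and $\mu(L/Q\omega) = r(R/J)$ if $J \neq R$.
\end{Lemma}

\begin{proof}
The module $\omega/Q\omega$ is the injective hull of the residue field over $R/Q$. The assertions are Matlis duality over this ring, under which $L/Q\omega$ is dual to $R/J$ and $\omega/L$ is dual to $J/Q$.
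\end{proof}

We write sequences of $c$ elements as column vectors.

\begin{Lemma}\label{determinant}
Let $u$ and $f = Xu$ be systems of parameters, where $X$ is a $c\times c$ matrix over $R$. For every maximal Cohen-Macaulay module $M$ we have
$$(f)M:_M (u) = (f,\det X)M.$$
\end{Lemma}

\begin{proof}
The functors $\Ext_R^c(-,M)$ and $\Hom_R(-,M/(f)M)$ are isomorphic on $R/(f)$-modules. Hence the image of the natural map
$$\Ext^c_R(R/(u),M) \to \Ext^c_R(R/(f),M)$$
consists of all elements annihilated by $(u)$. Computed with Koszul complexes, this map is the multiplication $M/(u)M \to M/(f)M$ by $\det X$.
\end{proof}

The following construction is the main tool of this article.

\begin{Proposition}\label{deformation}
Let $J$ be an $\mm$-primary ideal and $Q = (f_1,\dots,f_c) \subseteq J$ a parameter ideal. Let $g_1,\dots,g_c \in \mm(Q:J)$, and set $R^* = R(t)$. Then
$$Q^* = (f_1+tg_1,\dots,f_c+tg_c)R^*$$
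is a parameter ideal of $R^*$, and there is a proper ideal $J^* \supseteq Q^*$ with the following properties:\par
{\rm (i)} $\ell(J^*/Q^*) = \ell(J/Q)$ and $r(R^*/J^*) = r(R/J)$.\par
{\rm (ii)} $\delta_m(J^*) \le \delta_m(J)$ for every $m \ge 1$.\par
{\rm (iii)} If $J^*$ is a parameter ideal, then so is $J$.
\end{Proposition}

\begin{proof}
Set $\fa = Q:J$, $L = Q\omega:_\omega J$ and $F = f+tg$. Let $S = R[t]_{(\mm,t)}$, so that $S/tS = R$ and $S_{\mm S} = R^*$. Let $\Lambda \subseteq \Omega$ and $L^* \subseteq \omega^*$ be the extensions of $L \subseteq \omega$ to $S$ and to $R^*$, respectively. The sequence $F,t$ is a system of parameters of $S$, hence a regular sequence. In particular, $Q^*$ is a parameter ideal. Since $\fa\omega \subseteq L$, we have $(F)\Omega \subseteq \Lambda$. Define
$$\cQ = (F)S, \qquad \cJ = \cQ\Omega:_S\Lambda, \qquad J^* = \cJ R^* = Q^*\omega^*:_{R^*}L^*.$$

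(i) By Lemma \ref{duality} we have $\ell(J^*/Q^*) = \ell(\omega^*/L^*) = \ell(J/Q)$ and
\begin{equation}\label{samelink}
Q^*\omega^*:_{\omega^*}J^* = L^*, \qquad Q^*:J^* = \Ann(\omega^*/L^*) = \fa R^*.
\end{equation}
Since $g_i\omega \subseteq \mm L$, we have $Q^*\omega^* + \mm L^* = Q\omega^* + \mm L^*$. Hence
$$\mu(L^*/Q^*\omega^*) = \mu(L/Q\omega) = r(R/J) > 0.$$
This shows that $J^*$ is a proper ideal and that $r(R^*/J^*) = r(R/J)$.
\smallskip

(ii) The module $\Omega/\cQ\Omega$ is the canonical module of $S/\cQ$, so it is faithful over $S/\cQ$. From $\fa\cJ\Omega \subseteq \cJ\Lambda \subseteq \cQ\Omega$ we thus obtain $\fa\cJ \subseteq \cQ$. Therefore the module
$$M_m = \cJ^m/\cQ^m$$
is annihilated by $\fa^m$, hence by a power of $\mm$. The element $t$ is a nonzerodivisor on $S/\cQ^m$, hence on $M_m$. Since $S/\mm S$ is a discrete valuation ring with uniformizer $t$, the associativity formula for multiplicities gives
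\begin{equation}\label{fibres}
\ell(M_m/tM_m) = \ell_{R^*}(M_m\otimes_S R^*) = \ell\big((J^*)^m/(Q^*)^m\big).
\end{equation}

We claim that the image $\cJ R$ of $\cJ$ in $R = S/tS$ is $J$. Clearly $\cJ R \subseteq Q\omega:_RL = J$. Since $t$ is a nonzerodivisor on $\Omega/\cQ\Omega$, it is a nonzerodivisor on $S/\cJ$. Hence the map $M_1/tM_1 \to R/Q$ is injective, and its image is $\cJ R/Q$. By \eqref{fibres} and (i) this image has length $\ell(J/Q)$, which proves the claim.

By the claim, $M_m/tM_m$ maps onto $J^m/Q^m$. So \eqref{fibres} yields
$$\ell(J^m/Q^m) \le \ell\big((J^*)^m/(Q^*)^m\big).$$
Now (ii) follows from \eqref{defect} and (i).
\smallskip

(iii) Assume that $J^*$ is generated by a system of parameters $u$. Write $F = Xu$ and $D = \det X$. By \eqref{samelink} and Lemma \ref{determinant},
$$\fa R^* = (F,D), \qquad L^* = (F,D)\omega^*.$$
The entries of $f - F = -tg$ lie in $\mm(F,D)$. Hence we can write
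$$f = UF + Dw,$$
where the matrix $U$ is congruent to the identity modulo $\mm R^*$ and the entries of $w$ lie in $\mm R^*$. In particular, $U$ is invertible and $(f,D) = (F,D)$. Set
$$Y = UX, \qquad v = u + (\det U)^{-1}\adj(Y)\,w.$$
Then $Yv = UF + Dw = f$. As the entries of $v$ lie in $\mm R^*$, it follows that $v$ is a system of parameters. Using Lemma \ref{determinant} again we get
$$Q\omega^*:_{\omega^*}(v) = (f,\det Y)\omega^* = (F,D)\omega^* = L^* = Q\omega^*:_{\omega^*}JR^*.$$
By Lemma \ref{duality}, $JR^* = (v)$. Hence $\mu(J) = c$.
\end{proof}

We call an $\mm$-primary ideal $J$ {\it terminal} if it is not a parameter ideal and if it has a minimal reduction $Q$ such that
$$e\big(Q + \mm(Q:J)\big) = e(Q).$$
Lower bounds for $\delta_m$ need only be proved for such ideals.

\begin{Theorem}\label{descent}
Let $J$ be an $\mm$-primary ideal which is not a parameter ideal. Then there are $j \ge 0$ and a terminal ideal $J'$ of $R_j$ such that $r(R_j/J') = r(R/J)$ and $\delta_m(J') \le \delta_m(J)$ for every $m \ge 1$.
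\end{Theorem}

\begin{proof}
We use induction on $\ell(R/J)$, for all rings $R$ at the same time. If $J$ is terminal, there is nothing to prove. Otherwise choose a minimal reduction $Q = (f)$ of $J$ and set $\fb = Q + \mm(Q:J)$. Then $e(\fb) < e(Q)$.

Let $h$ be a column of generators of $\mm(Q:J)$. Since the residue field $k$ is infinite, $c$ general linear combinations $Uf + Vh$ of the generators of $\fb$ generate a reduction of $\fb$, and we may assume that the square matrix $U$ is invertible. Set $g = U^{-1}Vh$. Then $(f+g)$ is a reduction of $\fb$. This means that for some $n$ the linear map
$$(\fb^n/\mm\fb^n)^{c} \to \fb^{n+1}/\mm\fb^{n+1}$$
defined by $f+tg$ is surjective for $t = 1$. Hence it is surjective over $k(t)$. So $Q^* = (f+tg)R^*$ is a reduction of $\fb R^*$, and $\ell(R^*/Q^*) = e(\fb)$.

Let $J^*$ be the ideal of $R^* = R_1$ given by Proposition \ref{deformation}. It is a proper ideal but not a parameter ideal, and
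$$\ell(R^*/J^*) = e(\fb) - \ell(J/Q) < e(Q) - \ell(J/Q) = \ell(R/J).$$
The assertion follows from the induction hypothesis for $J^*$ and from Proposition \ref{deformation}\,(i) and (ii).
\end{proof}

\section{Colengths of large powers}

Recall that Lech's inequality \cite[Theorem 3]{Le} says that
\begin{equation}\label{Lech}
e(\fa) \le c!\,e(R)\,\ell(R/\fa)
\end{equation}
for every $\mm$-primary ideal $\fa$. Huneke, Smirnov and Validashti \cite[Theorem 6.1]{HSV} proved that for $c \ge 4$ the left side can be replaced by $e(\mm\fa)$. We need this refinement only to improve a constant.
\smallskip

First we show that the colength of a terminal ideal cannot be too close to its multiplicity.

\begin{Lemma}\label{gap}
Let $J$ be a terminal ideal and $\lambda = e(J) - \ell(R/J)$. Then $\lambda \ge 1$ and $e(J) \le A\lambda$, where one can take\par
{\rm (i)} $A = c!\,(\mu(\mm)+1)\,e(R)\,r(R)$ in general,\par
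{\rm (ii)} $A = c!$ if $R$ is regular and $c \ge 4$,\par
{\rm (iii)} $A = \binom{2c+\tau-1}{\tau}$ if $R$ is regular and $\tau = r(R/J)$.
\end{Lemma}

\begin{proof}
Let $Q$ be as in the definition of a terminal ideal, and set $\fa = Q:J$. Since $e(J) = e(Q) = \ell(R/Q)$ and $J \neq Q$, we have $\lambda = \ell(J/Q) \ge 1$, and $\fa$ is $\mm$-primary. Moreover,
\begin{equation}\label{terminal}
e(J) = e(Q+\mm\fa) \le e(\mm\fa).
\end{equation}
By Lemma \ref{duality}, $\fa$ is the annihilator of a quotient of $\omega$ of length $\lambda$. Since $\mu(\omega) = r(R)$, the ring $R/\fa$ embeds in a direct sum of $r(R)$ copies of this quotient. Thus $\ell(R/\fa) \le r(R)\lambda$.

Using a composition series of $R/\fa$ we see that
$$\mu(\fa) = \ell\big(\Tor_1^R(R/\fa,R/\mm)\big) \le \mu(\mm)\,\ell(R/\fa).$$
Hence $\ell(R/\mm\fa) \le (\mu(\mm)+1)\,r(R)\,\lambda$. Now (i) follows from \eqref{terminal} and \eqref{Lech}, and (ii) follows from \eqref{terminal} and the refinement of \eqref{Lech} quoted above.

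For (iii) we use the theorem of Rees \cite[Theorem 11.3.1]{HS}. Since $e(Q+\mm\fa) = e(Q)$, it shows that $\mm\fa$, and hence $\fa^2$, lies in the integral closure $\overline Q$. By the Brian\c con-Skoda theorem for regular rings \cite{LS} we get $\fa^{2c} \subseteq \overline{Q^c} \subseteq Q$. By Lemma \ref{duality} with $\omega = R$, the module $\fa/Q$ is generated by $\tau$ elements. So the $R/\fa$-module $(\fa^i+Q)/(\fa^{i+1}+Q)$ is generated by $\binom{i+\tau-1}{\tau-1}$ elements, and
$$e(J) = \ell(R/Q) \le \lambda\sum_{i=0}^{2c-1}\binom{i+\tau-1}{\tau-1} = \lambda\binom{2c+\tau-1}{\tau}.$$
\end{proof}

Next we need a lower bound for the Hilbert-Samuel function in terms of the multiplicity, with an error which is uniform in the ideal.

\begin{Lemma}\label{growth}
There is a number $B \ge 0$, depending only on $R$, such that
$$\ell(R_j/J^m) \ge b_m\Big(1-\frac Bm\Big)e(J)$$
for all $j \ge 0$, all $\mm R_j$-primary ideals $J$ of $R_j$ and all $m \ge 1$. If $R$ is regular, one can take $B = \binom c2$.
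\end{Lemma}

\begin{proof}
If $R$ is regular, then \eqref{Lech} applied to $J^m$ gives
$$\ell(R_j/J^m) \ge \frac{m^c}{c!}\,e(J) = b_m\,e(J)\prod_{i=0}^{c-1}\Big(1-\frac{i}{m+i}\Big) \ge b_m\,e(J)\Big(1-\frac1m\binom c2\Big).$$

In general, the union of the rings $R_j$ is a Noetherian local ring \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. Its completion $T$ is faithfully flat over every $R_j$. Let $\nn$ be the nilradical of $T$, say $\nn^p = 0$. We apply the uniform Brian\c con-Skoda theorem \cite[Theorem 4.13]{Hu2} to the reduced excellent local ring $T/\nn$, and the uniform Artin-Rees theorem \cite[Theorem 4.12]{Hu2} to the modules $\nn \subseteq T$ over the local ring $T$. They give an integer $h \ge 1$ such that
$$\overline{\fa^m} \subseteq \fa^{m-h} + \nn, \qquad \fa^m\cap\nn \subseteq \fa^{m-h}\nn$$
for all ideals $\fa$ of $T$ and all $m \ge h$.

Let $Q$ be a minimal reduction of $J$, and extend both ideals to $T$. For $m \ge 2h$ we have $J^m \subseteq Q^{m-h}+\nn$, and therefore
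$$J^m \subseteq Q^{m-h} + (J^{m-h}\cap\nn) \subseteq Q^{m-2h} + J^{m-2h}\nn.$$
Using this $p$ times we obtain $J^m \subseteq Q^{m-q}$ for $m > q := 2hp$. By faithful flatness the same inclusion holds in $R_j$. Thus for $m > q$,
$$\ell(R_j/J^m) \ge b_{m-q}\,e(J) = b_m\,e(J)\prod_{i=0}^{c-1}\Big(1-\frac{q}{m+i}\Big) \ge b_m\,e(J)\Big(1-\frac{cq}{m}\Big).$$
For $m \le q$ the last expression is not positive. So we can take $B = cq$.
\end{proof}

We can now prove Theorem \ref{LengthMain} in a more precise form.

\begin{Theorem}\label{length}
Let $J$ be an $\mm$-primary ideal which is not a parameter ideal. Then
$$\delta_m(J) > b_m\Big(1-\frac Nm\Big) \quad\text{for all } m \ge N,$$
where one can take for $N$\par
{\rm (i)} a number depending only on $R$,\par
{\rm (ii)} the number $(c+2)!$ if $R$ is regular,\par
{\rm (iii)} the number $\frac{c^2}{2}\binom{2c+\tau-1}{\tau}$ if $R$ is regular and $\tau = r(R/J)$.\par
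\noindent In particular, $\delta_m(J) > 0$ for all $m \ge N$.
\end{Theorem}

\begin{proof}
Let $J' \subseteq R_j$ be the terminal ideal of Theorem \ref{descent}, and set $\lambda = e(J') - \ell(R_j/J')$. The invariants occurring in the constants $A$ of Lemma \ref{gap} are the same for $R_j$ and $J'$ as for $R$ and $J$. Let $B$ be as in Lemma \ref{growth}, and let $N$ be any number with $N > AB$. For $m \ge N$ we get
\begin{align*}
\delta_m(J) \ge \delta_m(J') &= \ell\big(R_j/(J')^m\big) - b_m\big(e(J')-\lambda\big)\\
&\ge b_m\Big(\lambda - \frac Bm\,e(J')\Big) \ge b_m\,\lambda\Big(1-\frac{AB}{m}\Big) > b_m\Big(1-\frac Nm\Big).
\end{align*}
This proves (i). Let $R$ be regular, so that $B = \binom c2$. If $c \le 3$, we take $A = (c+1)!$ and note that $B < c+2$. If $c \ge 4$, we take $A = c!$. In both cases $AB < (c+2)!$, which proves (ii). Finally, (iii) follows from Lemma \ref{gap}\,(iii) and $B < c^2/2$.
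\end{proof}

Even for regular rings, the number $N$ of Theorem \ref{length} has to grow with the dimension.

\begin{Example}
Let $J \subset \mathbb C[[x_1,\dots,x_6]]$ be the apolar ideal of a general cubic form. The quotient is a Gorenstein algebra of length 14, and the tangent space to the Hilbert scheme at this point has dimension 76 \cite[Lemma 6.21]{IK}. By Gorenstein duality, $\ell(J/J^2) = 76$. Let $J_n$ be the sum of $n$ copies of $J$ in disjoint sets of variables, in a power series ring $R$ of dimension $c = 6n$. Then
$$\sum_{i\ge0}\ell(J_n^i/J_n^{i+1})z^i = (14 + 76z + \cdots)^n.$$
Fix $m \ge 2$. The ratio $\ell(R/J_n^m)/\ell(R/J_n)$ is a polynomial in $n$ with leading term $(76n/14)^{m-1}/(m-1)!$, while $b_m$ has leading term $(6n)^{m-1}/(m-1)!$. Since $76/14 < 6$, we have $\delta_m(J_n) < 0$ for large $n$.
\end{Example}

\section{Cohen-Macaulayness of large powers}

From now on $(R,\mm)$ is an arbitrary Cohen-Macaulay local ring of dimension $d$. We pass to $\mm$-primary ideals by cutting with a system of parameters. In order to obtain a bound which depends only on $R$, we use the same parameters for all ideals.
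\smallskip

Let $y_1,\dots,y_n$ be minimal generators of $\mm$. Let $z = (z_{ij})$ be a $d\times n$ matrix of indeterminates, and set
$$R' = R[z]_{\mm R[z]}, \qquad x_i = \sum_{j=1}^n z_{ij}y_j \quad (i = 1,\dots,d).$$
If $I$ is a proper ideal of $R$ and $s = \dim R/I$, then $x_1,\dots,x_s$ is a system of parameters of $R'/IR'$. Indeed, the minimal primes of $(I,x_1,\dots,x_{i-1})$ are extended from the local ring obtained by adjoining only the first $i-1$ rows of $z$, and such a prime contains $x_i$ only if it contains $\mm$. Taking $I = 0$ we see that
$$R_{[c]} = R'/(x_1,\dots,x_{d-c})$$
is a Cohen-Macaulay local ring of dimension $c$. If $R$ is regular, then $z$ is an invertible matrix, and so $R_{[c]}$ is regular.
\smallskip

Let $I$ have height $c \ge 1$, and write $x = x_1,\dots,x_{d-c}$. Set
$$\rho_m(I) = \ell\big(R'/(I^m,x)\big) - e(x;R'/I^mR').$$
It is well known that $\rho_m(I) \ge 0$, with equality if and only if $I^m$ is Cohen-Macaulay (see \cite[Section 4.7]{BH}).

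\begin{Lemma}\label{section}
If $I$ is generically a complete intersection, then
$$\delta_m(IR_{[c]}) = \rho_m(I) - b_m\,\rho_1(I).$$
\end{Lemma}

\begin{proof}
Let $\pp$ be a minimal prime of $IR'$ with $\dim R'/\pp = d-c$. Then $IR'_\pp$ is a parameter ideal in a Cohen-Macaulay ring of dimension $c$. Hence $\ell(R'_\pp/I^mR'_\pp) = b_m\,\ell(R'_\pp/IR'_\pp)$. By the associativity formula, $e(x;R'/I^mR') = b_m\,e(x;R'/IR')$. This is the assertion.
\end{proof}

The next result contains Theorems \ref{RegMain} and \ref{CMMain}. Note that the last bound in it equals $c^3$ for $\tau = 1$.

\begin{Theorem}\label{CM}
There is a number $N$, depending only on $R$, such that the following conditions are equivalent for every generically complete intersection ideal $I$ of height $c \ge 1$:\par
{\rm (i)} $I^m$ is Cohen-Macaulay for every $m \ge 1$.\par
{\rm (ii)} $I^m$ is Cohen-Macaulay for some $m \ge N$.\par
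{\rm (iii)} $I$ is a complete intersection.\par
\noindent If $R$ is regular, $N$ can be replaced by $(c+2)!$. If in addition $R/I$ is Cohen-Macaulay of type $\tau$, it can be replaced by $\frac{c^2}{2}\binom{2c+\tau-1}{\tau}$.
\end{Theorem}

\begin{proof}
(iii)$\Rightarrow$(i) holds because the modules $I^m/I^{m+1}$ are then free over the Cohen-Macaulay ring $R/I$, and (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $N$ be the largest of the numbers which Theorem \ref{length}\,(i) assigns to the rings $R_{[1]},\dots,R_{[d]}$. Set $J = IR_{[c]}$. By assumption $\rho_m(I) = 0$, so that Lemma \ref{section} gives
$$\delta_m(J) = -b_m\,\rho_1(I) \le 0.$$
By Theorem \ref{length}, $J$ is a parameter ideal. Then $\delta_m(J) = 0$, and hence $\rho_1(I) = 0$. Thus $R'/IR'$ is Cohen-Macaulay and $x$ is a regular sequence on it. It follows that $IR'\cap(x) = (x)IR'$, so that $J \cong IR'/(x)IR'$. Therefore $\mu(I) = \mu(J) = c$, and $I$ is a complete intersection.

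If $R$ is regular, so is $R_{[c]}$, and we can use Theorem \ref{length}\,(ii) instead. If moreover $R/I$ is Cohen-Macaulay of type $\tau$, then $R_{[c]}/J$ has type $\tau$, and we can use Theorem \ref{length}\,(iii).
\end{proof}

For Stanley-Reisner ideals, condition (ii) may be replaced by the condition that $R/I^m$ satisfies Serre's condition $(S_2)$ for some $m \ge 3$ \cite{TT}. Neither the number 3 nor the condition $(S_2)$ carries over to prime ideals. This is shown by the following routine application of Bott's theorem \cite{Bo}, for which we claim no originality.

\begin{Example}\label{spinor}
Let $S$ be the symmetric algebra of a half-spin representation of $G = \mathrm{Spin}_{10}(\mathbb C)$, and let $I \subset S$ be the ideal of the spinor variety $X \subset \mathbb P^{15}$. It is a prime ideal of height 5, minimally generated by 10 quadrics. The ring $S$ is the direct sum of the irreducible representations $V_{a,b}$ of highest weight $a\varpi_5 + b\varpi_1$, $a,b \ge 0$. The highest weight vector of $V_{a,b}$ is $y^aq^b$, where $y$ is a linear form and $q \in I$ is a quadric \cite{HoU}. As $I$ contains no linear forms, $y \notin I$ and $q \notin I^{(2)}$. Since $I^b$ and $I^{(b)}$ are $G$-stable, this implies
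$$I^b = I^{(b)}, \qquad I^b/I^{b+1} \cong \bigoplus_{a\ge0}V_{a,b}.$$

Let $\mathcal E$ be the conormal bundle of $X$ twisted by $\mathcal O(2)$. It is a homogeneous bundle of rank 5 generated by the vector representation $V_{0,1}$, so it is the dual of the tautological bundle. Hence $(\Sym^b\mathcal E)(a)$ is the irreducible bundle of highest weight $a\varpi_5+b\varpi_1$. By the Borel-Weil theorem, the torsion-free $S/I$-module $I^b/I^{b+1}$ is the whole module of twisted global sections of $\Sym^b\mathcal E$. Adding the half sum of the positive roots to the above weight we obtain
$$(b+4,3,2,1,0) + \tfrac a2(1,1,1,1,1).$$
This is singular exactly when $1 \le -a \le 5$ or $b+4 \le -a \le b+7$. By Bott's theorem, intermediate cohomology occurs exactly for $6 \le -a \le b+3$, and then only in degree 6. So $I^b/I^{b+1}$ is Cohen-Macaulay for $b \le 2$ and has depth 7 for $b \ge 3$.

Therefore $I$, $I^2$ and $I^3$ are Cohen-Macaulay, but $I^4$ is not. Since $X$ is smooth, we also see that $S/I^m$ satisfies $(S_2)$ for every $m \ge 1$.
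\end{Example}

For singular rings there is no bound in terms of the dimension alone.

\begin{Example}\label{Veronese}
Let $k$ be a field, $n \ge 2$, and $R = k[[u^n,u^{n-1}v,\dots,v^n]]$. The ideal $I = (u^n,u^{n-1}v)$ has height one. It is generically a complete intersection because $R$ is normal. The primary ideal $R\cap u^{(n-1)m}k[[u,v]]$ consists of the elements $u^{(n-1)m}g$, where all terms of $g$ have degree congruent to $m$ modulo $n$. Such an element lies in $I^m$ if and only if $g$ has order at least $m$. Hence $I^m$ has finite colength in this primary ideal, and the two ideals are equal if and only if $m < n$. So $I^m$ is Cohen-Macaulay exactly for $m < n$.
\end{Example}

\section{Applications}

We first return to Question 2. Theorem \ref{length} also bounds from below the difference between symbolic and ordinary powers.

\begin{Theorem}\label{symbolic}
Let $R$ be a regular local ring of dimension $d \ge 2$ and $I$ a radical ideal with $\dim R/I = 1$. Then the following conditions are equivalent:\par
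{\rm (i)} $I^{(m)} = I^m$ for every $m \ge 1$.\par
{\rm (ii)} $I^{(m)} = I^m$ for some $m \ge (d+1)!$.\par
{\rm (iii)} $I$ is a complete intersection.\par
\noindent If these conditions fail, then for all $m \ge (d+1)!$,
$$\ell(I^{(m)}/I^m) > \Big(1-\frac{(d+1)!}{m}\Big)\binom{m+d-2}{d-1}.$$
\end{Theorem}

\begin{proof}
We have $c = d-1$ and $I^{(m)}/I^m = H^0_\mm(R/I^m)$. So $I^{(m)} = I^m$ if and only if $I^m$ is Cohen-Macaulay, and the equivalence follows from Theorem \ref{RegMain}. The ring $R/I$ is reduced of dimension one, hence $\rho_1(I) = 0$ and $\mu(IR_{[c]}) = \mu(I)$. By Lemma \ref{section},
$$\delta_m(IR_{[c]}) = \rho_m(I) = \ell\big((I^mR':x_1)/I^mR'\big) \le \ell(I^{(m)}/I^m).$$
If (iii) fails, $IR_{[c]}$ is not a parameter ideal, and Theorem \ref{length}\,(ii) gives the inequality.
\end{proof}

\begin{Corollary}
Let $I$ be the homogeneous ideal of a nonempty finite set of points in $\mathbb P^c$ which is not a complete intersection. Then $I^{(m)} \neq I^m$ for all $m \ge (c+2)!$. If the points are arithmetically Gorenstein, this holds for all $m \ge c^3$.
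\end{Corollary}

\begin{proof}
Localize at the maximal homogeneous ideal and apply Theorem \ref{RegMain} as in the preceding proof.
\end{proof}

Since the bound of Theorem \ref{RegMain} depends only on the height, it applies to all localizations of an ideal at once. Thus the Cohen-Macaulay locus of $R/I^m$ becomes constant after a number of steps which is known in advance.

\begin{Corollary}\label{locus}
Let $R$ be a regular ring and $I$ a generically complete intersection ideal whose minimal primes have height at most $c$. Let $m \ge (c+2)!$, and let $\pp \supseteq I$ be a prime ideal. Then $(R/I^m)_\pp$ is Cohen-Macaulay if and only if $I_\pp$ is a complete intersection.
\end{Corollary}

\begin{proof}
The ideal $I_\pp$ is either zero or generically a complete intersection of positive height at most $c$. In the latter case Theorem \ref{RegMain} applies.
\end{proof}

Finally we consider the generalized Cohen-Macaulayness of powers, which was characterized for Stanley-Reisner ideals in \cite{GT,TT}. An ideal $I$ of a regular local ring $R$ is called {\it generalized Cohen-Macaulay} if $H^i_\mm(R/I)$ has finite length for $i < \dim R/I$. By \cite{CST} this holds if and only if $R/I$ is equidimensional and Cohen-Macaulay on the punctured spectrum.

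\begin{Theorem}
Let $I$ be a generically complete intersection ideal of height $c \ge 1$ in a regular local ring $R$. Then the following conditions are equivalent:\par
{\rm (i)} $I^m$ is generalized Cohen-Macaulay for every $m \ge 1$.\par
{\rm (ii)} $I^m$ is generalized Cohen-Macaulay for some $m \ge (c+2)!$.\par
{\rm (iii)} $R/I$ is equidimensional, and $I_\pp$ is a complete intersection for every prime $\pp \neq \mm$ containing $I$.
\end{Theorem}

\begin{proof}
Each of the three conditions implies that all minimal primes of $I$ have height $c$. Their equivalence therefore follows from Corollary \ref{locus} and the above criterion.
\end{proof}

\end{document}
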